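\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\F}{\mathrm F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Context-free sets of integers in two independent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sets of integers whose expansions form a context-free language in each of two multiplicatively independent bases. We show that such a set is finite or has dimension one. In the second case it has at least $N/(\log N)^{11}$ elements up to $N$, for infinitely many $N$. The grammars may be ambiguous, the bases may share prime factors, and nothing is assumed about the complement. This extends Cobham's theorem to all context-free sets of dimension less than one. For sets of dimension one we do not prove periodicity.
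\end{abstract}

\maketitle

\section{Introduction}

A set of integers with a simple description in one base is expected to have no simple description in another. This principle has been made precise in many ways since the late 1960s (see the book \cite{AS03} and the survey \cite{Rig10}), along two main lines. The first measures simplicity by the machine that reads the digits. Its model is Cobham's theorem \cite{Cob69}: a set recognised by finite automata in two multiplicatively independent bases is eventually periodic. The second measures simplicity by dimension. It starts with Furstenberg's conjecture on intersections of Cantor sets \cite{F70}, which was proved in \cite{Sh19,W19} and carried over to the integers in \cite{GMR24}.

Cobham's theorem has been extended to substitutions \cite{D11}, to Mahler functions \cite{AB17} and to sequences that agree on a set of density one \cite{BK20}. It has a strong logical form \cite{HS22} and a quantitative form for sparse automatic sets \cite{AB23}, which is related to the theorems of \cite{SS73,St80} on integers with few nonzero digits in two bases. In all these results the digits are described by finitely many states, letters or linear relations. The theorems on Cantor sets allow more complicated descriptions, but they concern sets that are stable under the deletion of leading and final digits.

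The class that follows the regular languages in the Chomsky hierarchy is that of context-free languages, which are recognised by nondeterministic automata with a stack. It contains the palindromes and many sets defined by comparing the sum of the digits with their number. The effect of a change of base on the classes of this hierarchy was examined in \cite{Ka01}, and deterministic pushdown automata were used to generate expansions of real numbers in \cite{ACL20}. We are not aware of a published analogue of Cobham's theorem for context-free sets. Neither line above applies directly. A stack has infinitely many configurations, and it can tie together digits that are far apart. For instance, every word occurs inside a palindrome, although palindromes are rare.

Call a set \emph{thin} if it has $O(N^{\delta})$ elements up to $N$, for some $\delta<1$. An eventually periodic thin set is finite, so the first question raised by a context-free version of Cobham's theorem is whether an infinite thin set can be context-free in two independent bases. In this work we prove that it cannot, for all pairs of independent bases and all grammars. We also show that a thin context-free set in one base contains only a polynomially small proportion of the palindromes, or of the integers with missing digits, of the other base.

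Our results do not give the full analogue of Cobham's theorem. We do not show that a set of dimension one that is context-free in two bases is eventually periodic. What we obtain for such sets is a lower bound for the counting function within a fixed power of $\log N$ of the largest possible one.

The proof has two mechanisms. If a grammar can insert either of two words at the same place, then repeated insertions produce random integers, and long blocks of their digits in the other base have almost maximal entropy. A thin language cannot accommodate such blocks. However, the insertions may be tied to a long periodic stretch of digits, which carries no entropy. The second mechanism removes this obstacle: each change of base shortens the periodic stretch by a fixed factor. The only deep result we use is Ridout's theorem \cite{R57}.

Section~\ref{sec:blocks} introduces a condition on random integers and derives the entropy estimate from it. Section~\ref{sec:results} contains the definitions and the main results. Section~\ref{sec:periodic} deals with periodic stretches, and Section~\ref{sec:thin} completes the proofs. In Section~\ref{sec:examples} we give examples and describe what remains open.

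\section{Blocks of digits in an independent base}
\label{sec:blocks}

Throughout, $k,\ell\geq2$ are multiplicatively independent integers and $\N=\{1,2,\ldots\}$. We write $\|x\|$ for the distance from $x$ to the nearest integer, and $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. The base $k$ expansion of $U\in\N$, without leading zeros, is denoted by $(U)_k$. The value of a word $w$ in base $k$ is $[w]_k$, and its length is $|w|$. The digit multiplying $k^i$ is said to be in position $i$. For $1\leq m\leq j$, let
$$
W_{j,m}(U)\in\{0,\ldots,\ell-1\}^m
$$
be the block of base $\ell$ digits of $U$ in positions $j-1,\ldots,j-m$.

We will consider integers of size about $e^n$, where $n$ is a large real parameter. The \emph{height} of position $i$ in base $k$ is $i\log k/n$, and the height of position $j$ in base $\ell$ is $j\log\ell/n$.

Let $v_p$ be the $p$-adic valuation. There is a prime $p$ dividing $\ell$ such that
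\begin{equation}
\label{eq:theta}
\theta:=\frac{v_p(k)\log\ell}{v_p(\ell)\log k}<1 .
\end{equation}
Indeed, the sums $\sum_p v_p(k)\log p/\log k$ and $\sum_p v_p(\ell)\log p/\log\ell$ are both equal to $1$. If \eqref{eq:theta} failed for every $p$ dividing $\ell$, they would agree term by term and $\log k/\log\ell$ would be rational. We fix such a prime $p$. For coprime bases $\theta=0$.

\subsection{Separation of fractional parts}

We use Ridout's theorem in the following form (see \cite{R57} and \cite[Section~6.2]{BG06}).

\begin{theorem}[Ridout]
\label{thm:ridout}
Let $\mathcal S$ be a finite set of primes and let $\eps>0$. There is $c>0$ such that all distinct nonzero integers $X,Y$, with $H=\max\{|X|,|Y|\}$, satisfy
$$
|X-Y|\,H\prod_{q\in\mathcal S}|XY|_q\geq cH^{-\eps}.
$$
\end{theorem}

The usual statement is the bound $|1-X/Y|\prod_q|XY|_q\geq cH^{-2-\eps}$ for coprime $X,Y$, in which we may take $|Y|=H$. Multiplying $X$ and $Y$ by a common factor does not decrease the left side of the inequality in Theorem~\ref{thm:ridout}, so coprimality is not needed. The next lemma is a variant of Mahler's application of this theorem in \cite{M57}.

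\begin{lemma}
\label{lem:separation}
For every $\rho>0$ there is $c_0>0$ with the following property. Let $\eps>0$ and let $n$ be large in terms of $\rho$ and $\eps$. Suppose that the height $h$ of $i$ in base $k$ and the height $h'$ of $j$ in base $\ell$ satisfy
$$
h'\leq h\leq2\qquad\text{and}\qquad h'-\theta h\geq\rho .
$$
Then $\|ak^i/\ell^j\|\geq|a|^{-1}e^{-\eps n}$ for every integer $a$ with $0<|a|\leq e^{c_0n}$.
\end{lemma}

\begin{proof}
Let $\kappa=v_p(\ell)/\log\ell$ and $c_0=\min\{1,\kappa\rho/2\}$. We have
$$
v_p(\ell^j)-v_p(k^i)=\kappa n(h'-\theta h)\geq\kappa\rho n .
$$
Since $|a|<2^{\kappa\rho n}$, the integer $X=ak^i$ is not divisible by $\ell^j$. Let $Y$ be a multiple of $\ell^j$ nearest to $X$. As $|X|\geq\ell^j$, we have $Y\neq0$ and $H\leq2|a|k^i\leq2e^{3n}$.

Apply Theorem~\ref{thm:ridout}, with exponent $\eps/4$, to the primes dividing $k\ell$. The product over these primes is at most $k^{-i}\ell^{-j}$. Hence
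$$
\Big\|\frac{ak^i}{\ell^j}\Big\|=\frac{|X-Y|}{\ell^j}\geq c\,k^iH^{-1-\eps/4}\geq\frac{c}{2|a|}\,(2e^{3n})^{-\eps/4},
$$
which gives the claim for large $n$.
\end{proof}

\subsection{Entropy of blocks}

The following condition says that a random integer has freedom in its base $k$ digits between the heights $\alpha$ and $\beta$. Fourier bounds of this shape go back to \cite{Ca59,Sch60}.

\begin{condition}[$\F(\alpha,\beta)$]
Let $0\leq\alpha<\beta\leq1$, and let $(U_n)$ be random positive integers indexed by an unbounded set of reals $n>0$. We say that $\F(\alpha,\beta)$ holds if there are $c,C>0$ and an integer $D\neq0$ such that, for all large $n$, we always have $|\log U_n-n|\leq C$, and
\begin{equation}
\label{eq:F}
|\EE\,\ee(\xi U_n)|\leq\exp\Big(-c\sum_{\alpha n+C\leq i\log k\leq\beta n-C}\|Dk^i\xi\|^2\Big)\qquad\text{for all }\xi\in\R .
\end{equation}
\end{condition}

This freedom is felt in base $\ell$ at all heights between $\theta\alpha$ and $\beta$.

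\begin{theorem}
\label{thm:blocks}
Assume $\F(\alpha,\beta)$ and let $\tau,\eta>0$. For every sufficiently small $\sigma>0$, the following holds for all large $n$. If $\sigma n\leq m\leq3\sigma n$ and the height of $j$ in base $\ell$ lies in $[\theta\alpha+\tau,\beta-\tau]$, then every set $S\subset\{0,\ldots,\ell-1\}^m$ satisfies
$$
\PP\big(W_{j,m}(U_n)\in S\big)\leq\big(\#S\cdot\ell^{-(1-\eta)m}\big)^{1/2}.
$$
\end{theorem}

The proof sorts frequencies by their patterns of carries, in the spirit of the work on missing digits in \cite{Ko01}.

\begin{proof}
Let $h'$ be the height of $j$. Put $h_0=\max\{h',\alpha\}$ and $\rho=\frac13\min\{(1-\theta)\tau,\beta-\alpha\}$. Then $h'-\theta h_0\geq(1-\theta)\tau\geq3\rho$ and $h_0\leq\beta-3\rho$. Let $I$ be the set of base $k$ positions with height in $[h_0+\rho,h_0+2\rho]$. For large $n$, each $i\in I$ occurs in the sum in \eqref{eq:F}, and the pair $i,j$ satisfies the hypotheses of Lemma~\ref{lem:separation}. Take $\sigma$ so small that $m\leq j$ and $3\sigma\log\ell<c_0$. The lemma, with $\eps=\frac12\sigma\log\ell$, gives for large $n$
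\begin{equation}
\label{eq:sep}
\|aDk^i/\ell^j\|>\ell^{-2m}\qquad\text{for all } i\in I\text{ and }0<|a|\leq2\ell^m .
\end{equation}

Let $L=\lceil2m\log\ell/\log k\rceil$ and $c_1=c/(2k^2)$. Choose an integer $R$, depending only on $c,k,\ell,\eta$, such that $(1+2ke^{-c_1R})^L\leq\ell^{\eta m/2}$. If $\sigma$ is small enough, then $I$ contains $R$ disjoint intervals $I_1,\ldots,I_R$ of $L$ consecutive integers.

For $|a|\leq\ell^m$, let $x_i(a)\in[-\frac12,\frac12)$ be congruent to $aDk^i/\ell^j$ modulo $1$. The carry $d_i(a)=kx_i(a)-x_{i+1}(a)$ is an integer in $[-k,k]$, and it vanishes when $|x_i(a)|<1/(2k)$. Let $w_r(a)$ be the number of nonzero carries with $i\in I_r$. By \eqref{eq:F},
$$
|\EE\,\ee(aU_n/\ell^j)|^2\leq\exp\Big(-c_1\sum_{r=1}^Rw_r(a)\Big)\leq\sum_{r=1}^Re^{-c_1Rw_r(a)} .
$$
Suppose that $a$ and $a'$ have the same carries on $I_r=\{i,\ldots,i+L-1\}$. Then
$$
|x_i(a)-x_i(a')|=k^{-L}|x_{i+L}(a)-x_{i+L}(a')|\leq\ell^{-2m},
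$$
so $a=a'$ by \eqref{eq:sep}. For each $r$ we may therefore bound the sum over $a$ by a sum over all possible words of carries. This gives
\begin{equation}
\label{eq:L2}
\sum_{|a|\leq\ell^m}|\EE\,\ee(aU_n/\ell^j)|^2\leq R\,(1+2ke^{-c_1R})^L\leq R\,\ell^{\eta m/2}.
\end{equation}

Let $U_n'$ be an independent copy of $U_n$ and let $H=\lfloor\ell^m/2\rfloor$. If $W_{j,m}(U_n)=W_{j,m}(U_n')$, then $\|(U_n-U_n')/\ell^j\|\leq1/(2H)$. The Fej\'er kernel $\sum_{|a|<H}(1-|a|/H)\ee(ax)$ is nonnegative, and it is at least $4H/\pi^2$ when $\|x\|\leq1/(2H)$. So, by \eqref{eq:L2},
$$
\sum_w\PP\big(W_{j,m}(U_n)=w\big)^2\leq\frac{\pi^2}{4H}\,R\,\ell^{\eta m/2}\leq\ell^{-(1-\eta)m}
$$
for large $n$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Applications to integers built from pairs of words}

Fix words $z_0,z_1,z_2$ over $\{0,\ldots,k-1\}$. Let $\mathcal G$ be a finite set of pairs of words $(u,v)$, all with the same lengths $|u|=q$ and $|v|=q'$, where $q+q'\geq1$. Let $(u_s,v_s)_{s\geq1}$ be independent and uniformly distributed in $\mathcal G$. For $t\geq2$ set
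\begin{equation}
\label{eq:family}
U_n=[\,z_0\,u_1\cdots u_t\,z_1\,v_t\cdots v_1\,z_2\,]_k,\qquad n=(q+q')\,t\log k .
\end{equation}
We assume that these words never begin with $0$, so that $\log U_n=n+O(1)$.

\begin{proposition}
\label{prop:family}
Let $(u,v)$ and $(u',v')$ be distinct elements of $\mathcal G$, and let $\omega=q'/(q+q')$. Then the integers \eqref{eq:family} satisfy
\begin{enumerate}
\item $\F(0,1)$ if $u\neq u'$ and $v\neq v'$;
\item $\F(\omega,1)$ if $v=v'$;
\item $\F(0,\omega)$ if $u=u'$.
\end{enumerate}
\end{proposition}

The two sides are separated by combining consecutive factors, as is done for palindromes in \cite{Col09}.

\begin{proof}
The pair $(u_s,v_s)$ contributes $[u_s]_kk^{i_s}+[v_s]_kk^{i_s'}$ to $U_n$, where
$$
i_s=|z_1z_2|+tq'+(t-s)q,\qquad i'_s=|z_2|+(s-1)q' .
$$
Let $\Delta=[u]_k-[u']_k$, $\Delta'=[v]_k-[v']_k$ and $\phi_s=\xi(\Delta k^{i_s}+\Delta'k^{i'_s})$. By independence, there is $c>0$ such that
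$$
|\EE\,\ee(\xi U_n)|\leq\prod_{s=1}^t\Big(1-\frac2{\#\mathcal G}\big(1-|\cos\pi\phi_s|\big)\Big)\leq\exp\Big(-c\sum_{s=1}^t\|\phi_s\|^2\Big).
$$
For $1\leq s<t$ we have
$$
k^{q'}\phi_s-\phi_{s+1}=(k^{q+q'}-1)\Delta\,k^{i_{s+1}}\xi,\qquad
k^{q}\phi_{s+1}-\phi_s=(k^{q+q'}-1)\Delta'\,k^{i'_s}\xi .
$$
Let $D$ be the product of $k^{q+q'}-1$ with those of $\Delta,\Delta'$ that are nonzero. Then
$$
\|Dk^i\xi\|=O(\|\phi_s\|+\|\phi_{s+1}\|)
$$
for $i=i_{s+1}$ if $\Delta\neq0$, and for $i=i'_s$ if $\Delta'\neq0$. In each of the three cases, and for $C$ large, every $i$ in the range required by \eqref{eq:F} lies a bounded distance above one of these positions. Since $\|Dk^{i+r}\xi\|\leq k^r\|Dk^i\xi\|$ for $r\geq0$, the sum in \eqref{eq:F} is $O(\sum_s\|\phi_s\|^2)$.
\end{proof}

\section{Sets with context-free expansions}
\label{sec:results}

A set $E\subset\N$ is \emph{$k$-context-free} if $\{(U)_k:U\in E\}$ is a context-free language. We refer to \cite{HU79} for the basic theory of these languages. We write
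$$
E(N)=\#\{U\in E:U\leq N\},\qquad\dim E=\limsup_{N\to\infty}\frac{\log E(N)}{\log N}.
$$
So a nonempty set is thin exactly when its dimension is less than $1$. In a single base there are many infinite thin context-free sets. Our main result is that a second base excludes all of them.

\begin{theorem}
\label{thm:main}
Let $k,\ell\geq2$ be multiplicatively independent, and let $E\subset\N$ be infinite, $k$-context-free and $\ell$-context-free. Then
$$
\lim_{N\to\infty}\frac{\log E(N)}{\log N}=1,
$$
and $E(N)\geq N/(\log N)^{11}$ for infinitely many $N$.
\end{theorem}

We have not tried to optimise the exponent $11$. Context-free languages are closed under finite unions and under intersection with regular languages, and periodic sets are regular in every base. Hence the theorem also applies to the part of $E$ in any residue class. For the same reason, a periodic sequence has no sparse perturbation that is context-free in two bases.

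\begin{corollary}
\label{cor:periodic}
Let $f$ be a function from $\N$ to a finite set, all of whose fibres are $k$-context-free and $\ell$-context-free. Suppose that $f$ differs from a periodic function $g$ at $o(N/(\log N)^{11})$ of the integers up to $N$. Then $f(U)=g(U)$ for all large $U$.
\end{corollary}

\begin{proof}
The set $\{f\neq g\}$ is the union, over the values $c$ of $f$, of the sets $\{f=c\}\cap\{g\neq c\}$. It is therefore context-free in both bases, and it is finite by Theorem~\ref{thm:main}.
\end{proof}

For two classical families we obtain a drop in the dimension of the intersection with any thin context-free set in the other base.

\begin{theorem}
\label{thm:drop}
Let $X$ be either the set of base $k$ palindromes, or the set of integers whose base $k$ digits lie in a fixed set of at least two digits. Let $Y$ be a thin $\ell$-context-free set. Then there is $c>0$ such that
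$$
(X\cap Y)(N)=O(N^{\dim X-c}).
$$
\end{theorem}

When $X$ and $Y$ are both sets with missing digits, the much stronger bound $\dim(X\cap Y)\leq\max\{0,\dim X+\dim Y-1\}$ is known \cite{GMR24}. The point of Theorem~\ref{thm:drop} is that $Y$ is arbitrary. In particular, its elements may contain every block of digits.

Theorem~\ref{thm:drop} follows from Section~\ref{sec:blocks} and a lemma on derivation trees, because $X$ splits into families of the form \eqref{eq:family} that satisfy $\F(0,1)$. For Theorem~\ref{thm:main} we must first find a comparable family inside $E$. One grammar does not suffice for this. For example, the words $10^tw$ with $|w|=t$ form a context-free language in which the upper half of each word is frozen. The next section uses both grammars to overcome this difficulty.

\section{The shrinking of periodic factors}
\label{sec:periodic}

\subsection{Loops of a grammar}

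We always take grammars in Chomsky normal form, with productions $A\to BC$ and $A\to d$ for a digit $d$. We assume that every nonterminal occurs in the derivation of some word of the language.

A \emph{context} from $A$ to $B$ is a pair of words $(u,v)$ such that $A\Rightarrow^*uBv$. The words $u$ and $v$ are its left and right \emph{sides}. A \emph{loop} at $A$ is a context from $A$ to $A$, and it is \emph{trivial} if both sides are empty. Loops at $A$ are multiplied by the rule $(u,v)(u',v')=(uu',v'v)$. The grammar of an infinite language has a nontrivial loop.

For each $A$ there are words $z_0,z_1,z_2$ such that the start symbol derives $z_0Az_2$ and $A$ derives $z_1$. Consequently, if the grammar describes $E$ in base $k$ and $\mathcal G$ consists of loops at $A$, then the integers \eqref{eq:family} belong to $E$.

\begin{lemma}
\label{lem:decomposition}
For each grammar there is $K$ such that every word of the language can be cut into at most $K$ single letters and the sides of at most $K$ loops.
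\end{lemma}

\begin{proof}
We show, by induction on $r$, that $2^r-1$ letters and $2^r-1$ loops suffice for a derivation tree that involves at most $r$ different nonterminals. Let $A$ be the label of the root. Choose a node labelled $A$ with no other node labelled $A$ below it. The letters outside its subtree form the two sides of a loop at $A$. This node either produces one letter, or has two children whose subtrees involve at most $r-1$ nonterminals.
\end{proof}

The following distinction is the one used in \cite{GS64} to characterise bounded languages.

\begin{definition}
The left side of a nonterminal $A$ is \emph{rigid} if the left sides of all loops at $A$ commute with each other. Rigidity of the right side is defined in the same way. For a nontrivial loop $g=(u,v)$ at $A$, let $r(g)$ be the proportion of the letters of $uv$ that lie on rigid sides of $A$. The \emph{rigidity} of the grammar is
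$$
\lambda=\inf\{r(g):g\text{ is a nontrivial loop}\}\in[0,1].
$$
\end{definition}

Words that commute with each other are powers of a single nonempty word \cite[Section~1.3]{Lo83}. So there is an integer $P\geq1$, depending on the grammar, such that every word on a rigid side has period $P$. This means that any two of its letters at distance $P$ are equal.

\begin{lemma}
\label{lem:rigidity}
Consider a grammar of rigidity $\lambda$ that describes an infinite set $E$ in base $k$.
\begin{enumerate}
\item[(a)] Every word $w$ of the language has at most $2K$ disjoint factors of period $P$ whose total length is at least $\lambda(|w|-K)$.
\item[(b)] If $\lambda<\lambda'<1$, there is a family \eqref{eq:family} with values in $E$ for which one of the following holds:
\begin{itemize}
\item it satisfies $\F(\alpha,1)$ with $\alpha<\lambda'$;
\item it satisfies $\F(0,\beta)$ with $\beta=q'/(q+q')$ and $0<1-\beta<\lambda'$, and all the words $u_s$ are equal.
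\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:decomposition}, by keeping the rigid sides of the loops.

For (b), take a loop $g$, at some $A$, with $r(g)<\lambda'$. At least one side of $A$ is not rigid. If the left side is not rigid, let $g_1,g_2$ be loops at $A$ whose left sides do not commute, and otherwise let them be trivial. Choose $g_3,g_4$ in the same way for the right side. Consider
$$
\mathcal G=\{g^Mg_1g_2g_3g_4,\ g^Mg_2g_1g_4g_3\}.
$$
These two loops have the same side lengths. They agree on a rigid side and differ on a side that is not rigid. For large $M$, a rigid side accounts for a proportion less than $\lambda'$ of their letters. Now apply Proposition~\ref{prop:family}. If the left side is rigid and empty, it gives $\F(0,1)$, which falls under the first alternative.
\end{proof}

\subsection{Periodic factors under a change of base}

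In this subsection $E$ is infinite and context-free in both bases. We fix a grammar for each base and denote their rigidities by $\lambda_k$ and $\lambda_\ell$. The constants $K$ and $P$ refer to the grammar in base $\ell$.

\begin{proposition}
\label{prop:zero}
We have $\lambda_k=\lambda_\ell=0$.
\end{proposition}

We need two lemmas. The first shows that a periodic stretch at the top of a base $k$ expansion is no longer periodic in base $\ell$, at least above height $\theta$.

\begin{lemma}
\label{lem:top}
Fix words $z,u$ with $u$ nonempty, an integer $q'\geq0$, and $\tau,\sigma>0$. Let $\beta=q'/(|u|+q')$ and $n=(|u|+q')t\log k$. Suppose that $(U)_k=zu^tw$ with $|w|=q't+O(1)$. If $t$ is large, $\sigma n\leq m\leq j$, and the height of $j$ in base $\ell$ lies in $[\max\{\beta,\theta\}+\tau,1-\tau]$, then $W_{j,m}(U)$ does not have period $P$.
\end{lemma}

\begin{proof}
Let $i=|u|t+|w|$, which has height $1+O(1/n)$. Summing a geometric series gives
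$$
(k^{|u|}-1)U=a_0k^i+O(k^{|w|}),\qquad a_0=(k^{|u|}-1)[z]_k+[u]_k .
$$
Here $a_0>0$, because $zu$ begins with a nonzero digit.

If $W_{j,m}(U)$ has period $P$, then the fractional part of $U/\ell^j$ is within $\ell^{-m}$ of a fraction with denominator $\ell^P-1$. With $a=(\ell^P-1)a_0$, it follows that
$$
\|ak^i/\ell^j\|=O(\ell^{-m}+k^{|w|}\ell^{-j})=O(\ell^{-\sigma n}+e^{-\tau n}).
$$
For large $t$ this contradicts Lemma~\ref{lem:separation}, applied with $\rho=\tau/2$ and $\eps<\min\{\sigma\log\ell,\tau\}$.
\end{proof}

Let $Z\subset[0,1]$ be a union of one or two closed intervals with disjoint interiors, of total length $|Z|$. Let $Z_\tau$ be obtained by removing a length $\tau$ from both ends of each interval.

\begin{lemma}
\label{lem:count}
Suppose that for every $\tau>0$ and every sufficiently small $\sigma>0$ there are arbitrarily large $n$, and $U\in E$ with $\log U=n+O(1)$, such that no block $W_{j,\lceil\sigma n\rceil}(U)$ with the height of $j$ in $Z_\tau$ has period $P$. Then $\lambda_\ell\leq1-|Z|$.
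\end{lemma}

\begin{proof}
Let $m=\lceil\sigma n\rceil$. If a factor of $(U)_\ell$ with period $P$ occupies the positions $j_1,\ldots,j_2-1$, then every $j$ with $j_1+m\leq j\leq j_2$ has height outside $Z_\tau$. So Lemma~\ref{lem:rigidity}(a), applied in base $\ell$, gives
$$
\lambda_\ell\,\frac n{\log\ell}\leq2K\sigma n+(1-|Z|+4\tau)\frac n{\log\ell}+O(1).
$$
Let $n\to\infty$, then $\sigma\to0$, and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
We first show that both rigidities are less than $1$. A nontrivial loop $(u,v)$ in base $k$ gives elements of $E$ with expansions $z_0u^tz_1v^tz_2$. Lemma~\ref{lem:top} applies to them with some $\beta<1$. If $u$ is empty, we use the repeated word $v$ and $\beta=0$. By Lemma~\ref{lem:count}, $\lambda_\ell\leq\max\{\beta,\theta\}<1$. Exchanging the bases gives $\lambda_k<1$.

Now let $\lambda_k<\lambda'<1$ and take the family given by Lemma~\ref{lem:rigidity}(b). It satisfies some condition $\F(\alpha,\beta)$. Apply Theorem~\ref{thm:blocks} with $\eta=1/2$, $m=\lceil\sigma n\rceil$, and $S$ equal to the set of words of length $m$ with period $P$. Then $\#S\leq\ell^P$, and there are $O(n)$ values of $j$. Hence, with probability tending to $1$, no block $W_{j,m}(U_n)$ with the height of $j$ in $[\theta\alpha+\tau,\beta-\tau]$ has period $P$.

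In the first alternative of Lemma~\ref{lem:rigidity}(b), we apply Lemma~\ref{lem:count} to $Z=[\theta\alpha,1]$ and get $\lambda_\ell\leq\theta\alpha\leq\theta\lambda'$.

In the second alternative, Lemma~\ref{lem:top} also applies to every value of $U_n$. We may thus take $Z=[0,\beta]\cup[\max\{\beta,\theta\},1]$, and we get
$$
\lambda_\ell\leq\max\{0,\theta-\beta\}\leq\theta(1-\beta)\leq\theta\lambda' .
$$

Letting $\lambda'$ decrease to $\lambda_k$ gives $\lambda_\ell\leq\theta\lambda_k$. Exchanging the bases gives $\lambda_k\leq\theta'\lambda_\ell$ for some $\theta'<1$. Both rigidities therefore vanish.
\end{proof}

\section{The absence of thin sets}
\label{sec:thin}

We now compare the entropy given by Theorem~\ref{thm:blocks} with the number of words that a grammar can produce. Consider a grammar that describes a set $Y$ in base $\ell$. A word derived from a nonterminal, or a context, can be completed to a word of the language by inserting fixed words. So there is $C_0$ such that, for all nonterminals $A,B$ and all $r,r'\geq0$,
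\begin{equation}
\label{eq:pieces}
\begin{aligned}
\#\{w:A\Rightarrow^*w,\ |w|=r\}&\leq Y(\ell^{r+C_0}),\\
\#\{(u,v):A\Rightarrow^*uBv,\ |u|=r,\ |v|=r'\}&\leq Y(\ell^{r+r'+C_0}).
\end{aligned}
\end{equation}

\subsection{Blocks in a derivation tree}

A block of a word need not be restricted by \eqref{eq:pieces}, since it may be tied to an equally long block elsewhere. The next lemma finds, away from the ends of the word, a block for which this does not happen.

\begin{lemma}
\label{lem:tree}
Let $w$ be a word of the language, of length $N$. Let $0<\gamma\leq1/4$, and let $M$ be an integer with $1\leq M\leq N/16$. Let $J$ be what remains of $w$ after $\lfloor\gamma N\rfloor$ letters are removed from each end. Then $J$ has a factor, of length between $M$ and $2M$, that is either derived from a nonterminal or is one side of a context whose other side has length at most $16\gamma M$.
\end{lemma}

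\begin{proof}
Number the letters from left to right, and let $J$ occupy the places $r_0+1,\ldots,r_1$. Each node of a derivation tree of $w$ spans an interval of places. If some node spans at least $M$ places inside $J$ and none outside, we pass repeatedly to the larger child until the span has length between $M$ and $2M$, and we are done. So assume that every span contained in $J$ is shorter than $M$.

The two children of the lowest node whose span contains $J$ divide $J$ into $r_0+1,\ldots,r$ and $r+1,\ldots,r_1$. By symmetry we may assume that $r-r_0\geq|J|/2\geq N/4$. Follow the path from the left child down to the letter in place $r_0+1$. Along this path the right endpoint of the span decreases from $r$ to $r_0+1$. Each step is shorter than $M$, because what is discarded on the right is a span contained in $J$.

We can therefore select nodes on the path, starting with the first, so that the right endpoints of consecutive selected nodes differ by between $M$ and $2M$. Continuing for as long as possible, we obtain $T$ consecutive pairs, where
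$$
T\geq\frac{r-r_0-1-M}{2M}\geq\frac N{16M}.
$$
Each pair gives a context whose right side is a factor of $J$ of length between $M$ and $2M$. The left sides are disjoint and lie among the first $r_0\leq\gamma N$ letters. One of them has length at most $\gamma N/T\leq16\gamma M$.
\end{proof}

\subsection{From entropy estimates to dimension estimates}

\begin{proposition}
\label{prop:escape}
Let $Y$ be a thin $\ell$-context-free set. There is $\gamma\in(0,1/4]$ with the following property. If $(U_n)$ satisfies $\F(\alpha,\beta)$ with $\alpha\leq\gamma/2$ and $\beta\geq1-\gamma/2$, then there is $c>0$ such that $\PP(U_n\in Y)\leq e^{-cn}$ for all large $n$.
\end{proposition}

\begin{proof}
Take $\delta\in(0,1)$ with $Y(N)=O(N^\delta)$. Choose $\gamma\in(0,1/4]$ and $\eta>0$ such that $\delta(1+16\gamma)\leq1-3\eta$. Let $S_m$ be the set of words of length $m$ that are derived from a nonterminal, or are one side of a context whose other side has length at most $16\gamma m$. By \eqref{eq:pieces}, for large $m$,
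$$
\#S_m=O\big(m\,\ell^{\delta(1+16\gamma)m}\big),\qquad\text{and hence}\qquad\#S_m\leq\ell^{(1-2\eta)m}.
$$

Fix $\sigma<1/(20\log\ell)$ small enough for Theorem~\ref{thm:blocks} to hold with this $\eta$ and $\tau=\gamma/4$. Let $M=\lceil\sigma n\rceil$. The word $(U_n)_\ell$ has length $n/\log\ell+O(1)$. If $U_n\in Y$, then Lemma~\ref{lem:tree} gives $j$ and $m$ with $M\leq m\leq2M$ such that $W_{j,m}(U_n)\in S_m$. For large $n$, the height of $j$ lies in
$$
[3\gamma/4,\,1-3\gamma/4]\subset[\theta\alpha+\tau,\,\beta-\tau].
$$
By Theorem~\ref{thm:blocks}, for each such pair $j,m$ this event has probability at most $\ell^{-\eta m/2}\leq\ell^{-\eta\sigma n/2}$. There are $O(n^2)$ pairs, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
The long palindromes of a given length split into boundedly many families \eqref{eq:family}, with $\mathcal G=\{(d,d):0\leq d<k\}$. Here $z_0=z_2$ is a nonzero digit and $z_1$ has length $0$ or $1$. The integers of a given length with digits in a set $\mathcal D$ split in the same way, according to their first digit. In that case $\mathcal G$ consists of the pairs whose left side is a digit of $\mathcal D$ and whose right side is empty.

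In both cases $U_n$ is uniformly distributed on its family, which has $O(e^{n\dim X})$ elements. By Proposition~\ref{prop:family}, it satisfies $\F(0,1)$. Proposition~\ref{prop:escape} shows that $O(e^{n(\dim X-c)})$ of these elements lie in $Y$. We may assume that $c<\dim X$, and we sum over the lengths.
\end{proof}

\begin{proposition}
\label{prop:dimone}
Under the hypotheses of Theorem~\ref{thm:main}, $\dim E=1$.
\end{proposition}

\begin{proof}
Suppose that $E$ is thin, and let $\gamma$ be given by Proposition~\ref{prop:escape} for $Y=E$. By Proposition~\ref{prop:zero}, $\lambda_k=0$. So Lemma~\ref{lem:rigidity}(b), with $\lambda'=\gamma/2$, gives random integers $U_n\in E$ that satisfy $\F(\alpha,\beta)$ with $\alpha\leq\gamma/2$ and $\beta\geq1-\gamma/2$. Then $\PP(U_n\in E)=1$ for all $n$, which contradicts Proposition~\ref{prop:escape}.
\end{proof}

\subsection{Refinement of the count}

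The rest of Theorem~\ref{thm:main} holds for every $\ell$-context-free set of dimension one. We use the balanced cutting of derivation trees from \cite{LSH65}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a grammar for $E$ in base $\ell$, and let $0<\eps<1$. We claim that, for some nonterminal $A$ and some $q,q'$ with $q+q'\geq1$, there are at least $\ell^{(1-\eps)(q+q')}$ loops at $A$ with sides of lengths $q$ and $q'$. Otherwise, Lemma~\ref{lem:decomposition} would bound the number of words of length $r$ by $\ell^{(1-\eps)r}$ times a polynomial in $r$, against Proposition~\ref{prop:dimone}. Products of $t$ such loops give $\ell^{(1-\eps)(q+q')t}$ distinct words of the language, of length $(q+q')t+O(1)$. So $\liminf\log E(N)/\log N\geq1-\eps$, which proves the first assertion.

For the second, call a \emph{piece} of size $r$ either a word of length $r$ derived from a nonterminal, or a context whose sides have total length $r$. The \emph{type} of a piece records its nonterminals and the length of the word or of each side. Let $\pi_r\ell^r$ be the largest number of pieces of size $r$ that have the same type. Then $\pi_r\leq1$ and $\pi_0=1$. We claim that, for large $r$,
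\begin{equation}
\label{eq:split}
\pi_r\leq r^8\max\big\{\pi_{r_1}\pi_{r_2}\pi_{r_3}\pi_{r_4}:\ r_1+\cdots+r_4=r,\ \ 0\leq r_i\leq2r/3\big\}.
\end{equation}

To see this, take a derivation tree of a piece of size $r$. If the piece is a context, the tree has one nonterminal leaf, which we call the hole. Descend from the root, always to a child with the most letters, until reaching a node $\nu$ with at most $2r/3$ letters below it. This node has more than $r/3$ letters below it.

If there is no hole, or the hole is below $\nu$, cutting at $\nu$ gives two pieces. Otherwise, let $\nu'$ be the lowest common ancestor of $\nu$ and the hole. We then cut into four pieces: the word derived from $\nu$, the context from the root to $\nu'$, and the contexts from the two children of $\nu'$ to $\nu$ and to the hole. In both cases each piece has size at most $2r/3$. There are $O(r^7)$ choices for their types and arrangement, and these choices together with the pieces determine the original piece. This proves \eqref{eq:split}.

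Suppose now that $E(N)<N/(\log N)^{11}$ for all large $N$. By \eqref{eq:pieces}, $\pi_r\leq r^{-10}$ for all large $r$. Choose $r_0\geq9^{18}e^2$ such that this bound and \eqref{eq:split} hold for $r\geq r_0$. We prove by induction that
\begin{equation}
\label{eq:decay}
\pi_r\leq r^{-9}e^{-r/r_0}\qquad\text{for all }r\geq r_0 .
\end{equation}
For $r\leq9r_0$ this follows from $\pi_r\leq r^{-10}$, since $r\geq e^9$. Let $r>9r_0$. In \eqref{eq:split} the two largest $r_i$ are at least $r/9$, so they satisfy \eqref{eq:decay}. The other two satisfy $\pi_{r_i}\leq e^{1-r_i/r_0}$, either by \eqref{eq:decay} or because $r_i<r_0$. Hence
$$
\pi_r\leq r^8\,(r/9)^{-18}\,e^2\,e^{-r/r_0}\leq r^{-9}e^{-r/r_0}.
$$
By \eqref{eq:decay}, the language has at most $\ell^re^{-r/r_0}$ words of length $r$ for large $r$. So $E$ is thin, which contradicts Proposition~\ref{prop:dimone}.
\end{proof}

\section{Dimension as an obstruction to being context-free in two bases}
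\label{sec:examples}

\subsection{Some thin sets}

Theorem~\ref{thm:main} reduces a question about grammars in base $\ell$ to a count in base $k$. Let $s_k(U)$ be the sum of the base $k$ digits of $U$. Each of the following sets is infinite, thin and $k$-context-free:
\begin{itemize}
\item the base $k$ palindromes;
\item the integers whose base $k$ digits lie in a fixed proper set of digits containing a nonzero digit;
\item the integers with $s_k(U)\leq c\,|(U)_k|$, for a fixed rational $0<c<(k-1)/2$;
\item the integers $k^{2t}+V$ with $t\geq1$ and $0\leq V<k^t$.
\end{itemize}
None of them is $\ell$-context-free, and neither is any infinite $k$-context-free subset of them. The independence of the bases is necessary, because the $k$-context-free and $k^r$-context-free sets are the same for every $r\geq1$.

\subsection{Sets of dimension one}

The bound in Theorem~\ref{thm:blocks} loses a factor $\ell^{\eta m}$, so it cannot detect a restriction that costs only a power of the length. For example, the integers with equally many binary digits $0$ and $1$ form a $2$-context-free set whose counting function has order $N/\sqrt{\log N}$. Our argument does not decide whether this set is $3$-context-free.

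More generally, we have not proved that a function $f$ whose fibres are context-free in two independent bases is eventually periodic. Corollary~\ref{cor:periodic} reduces that statement to a density statement: it would suffice to approximate $f$ by a periodic function outside a set with $o(N/(\log N)^{11})$ elements up to $N$.

\end{document}
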